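\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ub}{\overline{U}}
\newcommand{\Pb}{\overline{P}}

\begin{document}

\title{A Short Proof of the Nonexistence of Local Self-Similar Blow-up
for the 3D Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hou and Li showed that a solution of the 3D incompressible Navier-Stokes
equations stays regular at time $T$ if its self-similar rescaling converges
in $L^p$, $3<p<\infty$, as $t\to T$. Their proof and Chae's shorter one both
rest on Tsai's Liouville theorem for weak solutions of Leray's equations. We
give a short proof that does not invoke this theorem. We take the limit in
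the time-dependent integral equation, so that the limiting profile has
bounded derivatives from the outset. One vector identity and one explicit
barrier then show that the profile vanishes. Apart from the classical local
theory in $L^p$, whose proof is included, the argument uses only calculus.
\end{abstract}

\section{Introduction.}

We consider the unforced incompressible Navier-Stokes equations in $\R^3$,
with the viscosity normalized to one:
\begin{equation}\label{nse}
u_t+(u\cdot\nabla)u+\nabla\pi=\Delta u,\qquad \nabla\cdot u=0,\qquad
u|_{t=0}=u_0 .
\end{equation}
Throughout, $p\in(3,\infty)$ is fixed and $u_0\in L^p(\R^3)$ is divergence
free. By a \emph{solution} we mean a divergence free field, continuous in
time with values in $L^p$, that satisfies
\begin{equation}\label{mild}
u(t)=e^{t\Delta}u_0-B(u,u)(t),\qquad
B(u,w)(t)=\int_0^t e^{(t-s)\Delta}\,\PP\,\nabla\cdot(u\otimes w)(s)\,ds,
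\end{equation}
where $\PP$ is the Leray projection. This is the usual strong, or mild, $L^p$
solution \cite{FJR,Kato}, which is the one studied in \cite{HL,Chae}. It is
unique, and it is smooth for $t>0$.

Leray \cite{Leray} proposed to look for singularities of \eqref{nse} among
self-similar solutions. Ne\v{c}as, R\r{u}\v{z}i\v{c}ka and \v{S}ver\'ak
\cite{NRS} excluded nonzero profiles in $L^3$, and Tsai \cite{Tsai} excluded
them in $L^p$ for $3<p<\infty$. Larger classes of profiles are treated in
\cite{CW,GP,ZZ}. Recently Pineau and Vicol \cite{PV} found a quantitative
proof for profiles that are $O(1/|y|)$, based on the construction of a weight
in the kernel of an adjoint operator.

Hou and Li \cite{HL} studied solutions that become self-similar only in the
limit. Write
\begin{equation}\label{rescale}
u(x,t)=\frac{1}{\sqrt{T-t}}\,U(y,t),\qquad y=\frac{x}{\sqrt{T-t}},\qquad
0\leqslant t<T .
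\end{equation}
Their theorem says that $u$ cannot blow up at time $T$ if $U(\cdot,t)$
converges in $L^p$ to some $\Ub$ as $t\to T$. They show that $\Ub$ solves
Leray's steady equations weakly, quote Tsai's theorem to get $\Ub=0$, and
finish with an iteration in the rescaled variables. The simplest proof we
know of is Chae's \cite{Chae}, which replaces the iteration by Leray's lower
bound on the blow-up rate. In both proofs the main difficulty is left to
Tsai's theorem. That theorem starts from a weak solution, so its proof must
establish interior regularity, identify the pressure, bound the growth of the
pressure, and prove the pointwise estimate $\Ub(y)=o(|y|)$. Only then can a
maximum principle be applied.

In this paper we give a complete proof in which none of these elliptic
arguments is needed. The idea is to keep the time variable when passing to
the limit. The rescalings of $u$ converge to the self-similar field generated
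by $\Ub$, and this field is again a solution of \eqref{mild}. At a positive
time it has been smoothed by the flow, and yet it is still a dilate of $\Ub$.
Hence $\Ub$ and all its derivatives are bounded. The growth of the head
pressure $\Pi$ can then be read off from the steady equation. Finally, we
compare $\Pi$ with a barrier centered at an arbitrary point $z$. This gives
$\Pi(y)\leqslant\Pi(z)$ for all $y$ and $z$, so $\Pi$ is constant, with no
appeal to the strong maximum principle.

The ingredients have the following origins. The plan of showing that $\Ub=0$
and then using smallness is that of \cite{HL}, and our last step is Chae's.
The head pressure and its equation come from \cite{NRS}. The barrier is a
recentered variant of Tsai's comparison function (see the erratum to
\cite{Tsai}), and we use it as $\log r$ is used in the classical Liouville
theorem for subharmonic functions in the plane. Limits of rescaled mild
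solutions are a standard tool \cite{KNSS}, and profiles have been bounded
through the time-dependent equations before, by $\varepsilon$-regularity
\cite{Tsai,CW,ZZ}. Our contribution is the shortcut described in the previous
paragraph.

Section 2 contains the theorem and its proof, in four short steps. The
classical local theory is proved in the appendix, so that no result on the
Navier-Stokes equations has to be taken from elsewhere.

\section{The main result and its proof.}

\begin{thm}\label{main}
Let $3<p<\infty$ and $0<T<\infty$, and let $u$ be a solution on $[0,T)$.
Suppose that the field $U(\cdot,t)$ in \eqref{rescale} converges in
$L^p(\R^3)$ to some $\Ub$ as $t\to T$. Then $\Ub=0$, and $u$ extends to a
solution on $[0,T']$ for some $T'>T$, smooth for $t>0$. In particular, $T$ is
not a singularity time.
\end{thm}

This contains Theorem 1 of \cite{HL}, where $u_0\in L^2$ is assumed as well.

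Before the proof we recall the local theory. By the semigroup law, a solution
can be restarted at any time, and matching solutions on adjacent intervals
can be joined. Equation \eqref{mild} is also invariant under the scaling
$u\mapsto\mu u(\mu x,\mu^2t)$. Set
\[
\theta=\frac12\Big(1-\frac3p\Big)>0 .
\]

\begin{lemma}\label{local}
Let $0<S<\infty$.
\begin{enumerate}
\item[(a)] A limit in $C([0,S];L^p)$ of solutions is a solution.
\item[(b)] A solution is determined by its initial value. There is
$\eta>0$, depending only on $p$, such that the solution exists on $[0,S]$
whenever $S^\theta\|u_0\|_{L^p}\leqslant\eta$.
\item[(c)] For $t>0$, a solution is smooth and satisfies \eqref{nse} with a
smooth pressure. At each such time, $u(\cdot,t)$ and each of its spatial
derivatives are bounded on $\R^3$.
\end{enumerate}
\end{lemma}

These facts are well known; see \cite{Leray,FJR,Kato} and, for the smoothing,
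\cite[Section 4]{KNSS}. All three follow from one bilinear estimate, as shown
in the appendix.

\vspace{0.2in}
\noindent
{\bf Proof of Theorem \ref{main}.}

\subsection{Rescaling and regularity of the limiting profile.}

For $0\leqslant s<T$, put $\mu=\sqrt{T-s}$ and consider the solution
\[
u^{(s)}(x,t)=\mu\,u(\mu x,\,s+\mu^2t)
=\frac{1}{\sqrt{1-t}}\,U\Big(\frac{x}{\sqrt{1-t}},\,s+\mu^2t\Big),
\qquad 0\leqslant t\leqslant\tfrac12 .
\]
We compare it with
\[
v(x,t)=\frac{1}{\sqrt{1-t}}\,\Ub\Big(\frac{x}{\sqrt{1-t}}\Big).
\]
A change of variables gives
\[
\sup_{0\leqslant t\leqslant 1/2}\|u^{(s)}(t)-v(t)\|_{L^p}
\leqslant 2^\theta\sup_{s\leqslant t<T}\|U(t)-\Ub\|_{L^p}
\longrightarrow0\qquad\text{as } s\to T .
\]
By Lemma \ref{local}(a), $v$ is a solution on $[0,\frac12]$. Now apply Lemma
\ref{local}(c) at $t=\frac14$. Since $v(\cdot,\frac14)$ is a dilate of $\Ub$,
we find that
\begin{equation}\label{bounded}
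\Ub \text{ is smooth, and } \Ub,\ \nabla\Ub,\ \nabla^2\Ub
\text{ are bounded on }\R^3 .
\end{equation}
Moreover, \eqref{nse} for $v$ at that time says that, for some smooth $\Pb$,
\begin{equation}\label{leray}
\tfrac12\Ub+\tfrac12(y\cdot\nabla)\Ub+(\Ub\cdot\nabla)\Ub+\nabla\Pb=\Delta\Ub,
\qquad\nabla\cdot\Ub=0 .
\end{equation}

\subsection{The equation for the head pressure.}

Define
\[
\Omega=\nabla\times\Ub,\qquad b=\Ub+\tfrac12y,\qquad
\Pi=\Pb+\tfrac12|\Ub|^2+\tfrac12\,y\cdot\Ub .
\]
We have $\Delta\Ub=-\nabla\times\Omega$ and
\[
\nabla\big(\tfrac12|\Ub|^2+\tfrac12\,y\cdot\Ub\big)
=\tfrac12\Ub+(b\cdot\nabla)\Ub+b\times\Omega ,
\]
so \eqref{leray} takes the form
\begin{equation}\label{gradient}
\nabla\Pi=b\times\Omega-\nabla\times\Omega .
\end{equation}
By \eqref{bounded}, the right side is $O(1+|y|)$. Integrating along rays, we
get
\begin{equation}\label{growth}
|\Pi(y)|\leqslant C(1+|y|^2).
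\end{equation}
Since $\nabla\times b=\Omega$, the divergence of \eqref{gradient} is
$\Delta\Pi=|\Omega|^2-b\cdot(\nabla\times\Omega)$. Its scalar product with
$b$ is $b\cdot\nabla\Pi=-b\cdot(\nabla\times\Omega)$. Subtracting,
\begin{equation}\label{head}
L\Pi=|\Omega|^2\geqslant0,\qquad\text{where } L=\Delta-b\cdot\nabla .
\end{equation}

\subsection{Vanishing of the limiting profile.}

Fix any $z\in\R^3$. Let $r=|y-z|$ and $M=1+\frac12|z|+\sup|\Ub|$, and define
\[
g(r)=\int_1^r\rho^{-2}e^{\rho^2/4-M\rho}\,d\rho,\qquad r>0 .
\]
Then $g'>0$ and $g''+\frac2r g'=(\frac r2-M)g'$, while
$b\cdot\frac{y-z}{r}\geqslant\frac r2-M+1$. Regarding $g$ as a function of
$y$, we therefore have
\[
Lg=\Big(\frac r2-M-b\cdot\frac{y-z}{r}\Big)g'\leqslant-g'<0
\qquad\text{for } y\neq z .
\]
Let $\varepsilon,\delta>0$. By \eqref{head}, $L(\Pi-\varepsilon g)>0$ for
$y\neq z$. At a local maximum the gradient vanishes and the Laplacian is
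nonpositive, so $\Pi-\varepsilon g$ has no local maximum in $\{r>\delta\}$.
It tends to $-\infty$ as $r\to\infty$, by \eqref{growth} and because
$g(r)/r^2\to\infty$. Its maximum over $\{r\geqslant\delta\}$ is thus attained
on the sphere $r=\delta$:
\[
\Pi(y)-\varepsilon g(|y-z|)\leqslant
\max_{|y'-z|=\delta}\Pi(y')-\varepsilon g(\delta)
\qquad\text{for } |y-z|\geqslant\delta .
\]
Letting first $\varepsilon\to0$ and then $\delta\to0$, we obtain
$\Pi(y)\leqslant\Pi(z)$ for every $y$.

Since $z$ was arbitrary, $\Pi$ is constant, and \eqref{head} gives
$\Omega=0$. Hence $\Delta\Ub=-\nabla\times\Omega=0$. By the mean value
property and H\"older's inequality,
$|\Ub(y)|\leqslant CR^{-3/p}\|\Ub\|_{L^p}$ for every $R>0$. Thus $\Ub=0$.

\subsection{Continuation in the original variables.}

We now know that $(T-s)^\theta\|u(s)\|_{L^p}=\|U(s)\|_{L^p}\to0$ as $s\to T$.
Choose $s<T$ such that
\[
\big(2(T-s)\big)^\theta\|u(s)\|_{L^p}\leqslant\eta .
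\]
By Lemma \ref{local}(b), the solution starting from $u(s)$ at time $s$ exists
up to $T'=s+2(T-s)>T$ and agrees with $u$ on $[s,T)$. It extends $u$ to
$[0,T']$, and the extension is smooth for $t>0$ by Lemma \ref{local}(c).
Theorem \ref{main} is proved. \qed

\vspace{0.3in}
\centerline{\bf \Large Appendix. Proof of Lemma \ref{local}.}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

\vspace{0.2in}
We follow the standard contraction argument with time weights. Young's
inequality for the heat kernel and the boundedness of $\PP$ on $L^p$ give,
for $j\geqslant0$,
\begin{equation}\label{heat}
\begin{aligned}
\|\nabla^je^{t\Delta}a\|_{L^p}&\leqslant C_j\,t^{-j/2}\|a\|_{L^p},\\
\|\nabla^je^{t\Delta}\PP\,\nabla\cdot F\|_{L^p}
&\leqslant C_j\,t^{\theta-1-j/2}\|F\|_{L^{p/2}} .
\end{aligned}
\end{equation}
For $k\geqslant0$, let $X_k$ be the Banach space of divergence free
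$u\in C([0,S];L^p)$ for which
\[
\|u\|_{X_k}=\max_{0\leqslant j\leqslant k}\ \sup_{0<t\leqslant S}
t^{j/2}\|\nabla^ju(t)\|_{L^p}<\infty .
\]
Let $j\leqslant k$ and $\|u\|_{X_k}=\|w\|_{X_k}=1$. The Leibniz rule and
H\"older's inequality give
$\|\nabla^j(u\otimes w)(s)\|_{L^{p/2}}\leqslant Cs^{-j/2}$. In
$\nabla^jB(u,w)(t)$, place the $j$ derivatives on the heat kernel when
$s<t/2$ and on $u\otimes w$ when $s>t/2$. By \eqref{heat},
\begin{align*}
\|\nabla^jB(u,w)(t)\|_{L^p}
&\leqslant C\int_0^{t/2}(t-s)^{\theta-1-j/2}\,ds
+C\int_{t/2}^t(t-s)^{\theta-1}s^{-j/2}\,ds\\
&\leqslant Ct^{\theta-j/2}.
\end{align*}
Also, $B(u,w)$ is continuous in $L^p$, by the substitution $s\mapsto t-s$ and
dominated convergence. Hence, with $c_k$ depending only on $k$ and $p$,
\begin{equation}\label{bilinear}
\|e^{t\Delta}u_0\|_{X_k}\leqslant c_k\|u_0\|_{L^p},\qquad
\|B(u,w)\|_{X_k}\leqslant c_kS^\theta\|u\|_{X_k}\|w\|_{X_k}.
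\end{equation}

\medskip\noindent
{\bf Part (a).} By \eqref{bilinear} with $k=0$, each term of \eqref{mild}
depends continuously on $u\in X_0$.

\medskip\noindent
{\bf Part (b).} Suppose that
$S^\theta\|u_0\|_{L^p}\leqslant\eta_k:=1/(8c_k^2)$. By \eqref{bilinear}, the
map $u\mapsto e^{t\Delta}u_0-B(u,u)$ sends the closed ball of radius
$2c_k\|u_0\|_{L^p}$ in $X_k$ into itself, with Lipschitz constant at most
$\frac12$. So this ball contains a solution. We take $\eta=\eta_0$.

Let $u$ and $w$ be solutions with the same initial value, both bounded by $N$
in $L^p$ on $[0,S]$. On a subinterval $[0,h]$, \eqref{bilinear} gives
$\|u-w\|_{X_0}\leqslant2c_0Nh^\theta\|u-w\|_{X_0}$. Thus $u=w$ on $[0,h]$ if
$2c_0Nh^\theta<1$, and finitely many restarts give $u=w$ on $[0,S]$.

\medskip\noindent
{\bf Part (c).} Let $u$ be a solution bounded by $N$ in $L^p$ on $[0,S]$. Fix
$k$, and take any $h\in(0,S)$ with $h^\theta N\leqslant\eta_k$. For
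$t\in[h,S]$, restart at time $t-h$. By uniqueness, $u$ coincides on $[t-h,t]$
with the solution just constructed in $X_k$, so
\[
\|\nabla^ju(t)\|_{L^p}\leqslant2c_kNh^{-j/2},\qquad 0\leqslant j\leqslant k .
\]
Since $k$ is arbitrary and $h$ can be arbitrarily small, interpolation shows
that $u\in C((0,S];W^{k,p})$ for every $k$. Because $p>3$, the space
$W^{k,p}$ is an algebra for $k\geqslant1$, and its elements have bounded
continuous derivatives up to order $k-1$. Differentiating \eqref{mild} gives
$u_t=\Delta u-\PP\,\nabla\cdot(u\otimes u)$, from which smoothness in time
follows by induction. Finally, $(\PP-I)\nabla\cdot(u\otimes u)$ is smooth and
curl free, so it equals $\nabla\pi$ for a smooth $\pi$. This is \eqref{nse}.
\qed

\end{document}
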